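\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm]{geometry}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Pn}{\mathbb{P}_{n}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{On the minimax rate of nonparametric instrumental variable regression with general function classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately the solution of a conditional moment equation can be learned with a general class of functions. The problem arises in nonparametric instrumental variable regression and in proximal causal inference. Let $\delta$ be the statistical complexity of the class and $\beta$ the order of the source condition. For $\beta>1$, the best available bound on the $L^2$ error is $\delta^{\max\{1/2,\,\beta/(\beta+2)\}}$, whereas the classical theory of inverse problems suggests $\delta^{\beta/(\beta+1)}$. We show that neither is the minimax rate. Under the usual realizability and closedness conditions, the rate is $\delta^{(\beta+1)/(\beta+3)}$. The lower bound places a weakly identified problem inside a rare stratum, and it holds for finitely valued variables under completeness. The upper bound is attained, without knowledge of $\beta$, by adding a projection step to iterated Tikhonov regularization. We also find the minimax rate for linear functionals of the solution: for $\beta\geq1$, root-$n$ estimation can be guaranteed exactly when $\delta=O\{n^{-(\beta+3)/(4\beta+8)}\}$. Lastly, if the class need not approximate the regularized solutions, no estimator improves on $\delta^{1/2}$, however large $\beta$ is.
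\end{abstract}

\section{Introduction}

Instrumental variable and proximal analyses increasingly rely on flexible learners to solve a conditional moment equation. Guarantees for these learners are stated in terms of two numbers. One is the complexity $\delta$ of the function class, which is the rate at which an ordinary regression function in the class can be learned. The other is the order $\beta$ of a source condition, which limits the ill-posedness of the equation. Several upper bounds in terms of $\delta$ and $\beta$ are available but, to our knowledge, the best possible bound has not been identified. We identify it for every $\beta>0$.

To be specific, suppose that the data are $n$ independent draws of $O=(Y,Z,W,X)$ from a law $P$. The target is the solution $g_P$ with the smallest $L^2(P)$ norm of
\begin{equation}
E_P\{g(W,X)\mid Z,X\}=E_P(Y\mid Z,X).
\label{eq:primal}
\end{equation}
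We also consider parameters
\begin{equation}
\varphi(P):=E_P\{m(O,g_P)\},
\label{eq:phi}
\end{equation}
with $m$ known and linear in its second argument. These include weighted averages of the structural function of \citet{neweypowell} and the proximal average treatment effect \citep{miao,cui}.

Minimax rates for $g_P$ are well understood for smoothness classes and kernel balls that are tied to the conditional mean operator by a link condition \citep{hall,chenreiss,meunier}. For general classes, \citet{dikkala} showed that the residual of \eqref{eq:primal} can be made of order $\delta$. The best bound that we know for the $L^2$ error itself is due to \citet{bennett2023}. Their iterated Tikhonov estimators have error $\delta^{\beta/(\beta+1)}$ for $\beta\leq1$, and
\begin{equation}
\delta^{\max\{1/2,\ \beta/(\beta+2)\}}\qquad\text{for }\beta>1.
\label{eq:old}
\end{equation}
They approach the classical rate $\delta^{\beta/(\beta+1)}$ \citep{engl} for $\beta>1$ only under an extra assumption relating supremum norms to $L^2$ norms. Later work has addressed model selection, debiasing and the choice of the penalty \citep{li,ghassami,tan}, with exponents that do not exceed the one in \eqref{eq:old}. This leaves open whether the gap between \eqref{eq:old} and the classical rate is a defect of the estimators or a feature of the problem.

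In Section \ref{sec:main} we show that it is partly each. The minimax rate is $\delta^{\kappa(\beta)}$, where
\begin{equation}
\kappa(\beta):=\min\left\{\frac{\beta}{\beta+1},\ \frac{\beta+1}{\beta+3}\right\}.
\label{eq:kappa}
\end{equation}
For every $\beta>1$ this exponent is strictly larger than the one in \eqref{eq:old} and strictly smaller than the classical one. At $\beta=2$, for instance, it equals $3/5$, and the other two are $1/2$ and $2/3$.

There is a parallel gap for $\varphi(P)$. When the nuisance functions are regressions, debiased estimators are asymptotically normal once $\delta=o(n^{-1/4})$. For \eqref{eq:primal}, \citet{bennett2022} require $\delta=o(n^{-1/3})$. If either \eqref{eq:primal} or its dual satisfies a source condition of order $\beta\geq1$, \citet{bennett2023} require $\delta=o(n^{-a})$ with $a=\min\{1/3,(\beta+1)/(4\beta)\}$. They lower this to $a=\min\{1/3,(\beta+2)/(4\beta+4)\}$ when it is known which equation satisfies the condition. We show that the exact threshold is $a=(\beta+3)/(4\beta+8)$, with or without that knowledge. It improves on both of their values for every $\beta>1$.

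Our lower bound grows out of an idea of \citet{smucler}, who studied confidence sets in a model with no source condition and no function class. They start from a discrete law under which $W$ and $Z$ are conditionally independent and add $\eta$ times the identity to the matrix that encodes their dependence. A second perturbation of order $\eta$ then moves the solution by an amount governed by the ratio of the two perturbations, although the law hardly moves. A source condition excludes this discontinuity; see \citet{graham}. We recover a quantitative form of it by confining the construction to a rare stratum. The new ingredient for $\beta>1$ is to couple that stratum to a larger and better identified one, so that the perturbed solution has no component along the weakly identified direction. As in the structure-agnostic lower bounds for regression nuisances \citep{balakrishnan,jin,gu}, we ask what can be guaranteed from the accuracy of the learner alone. Our lower bounds therefore concern the least favourable class of a given complexity.

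Section \ref{sec:estimator} describes an estimator that attains the rate. Section \ref{sec:saturation} shows that the one assumption that we make about regularized solutions cannot be dropped. All proofs are in the Appendix.

\section{The model}\label{sec:model}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(P)$. Let
\[
T_Pg:=E_P\{g(W,X)\mid Z,X\},\qquad T_P'f:=E_P\{f(Z,X)\mid W,X\},\qquad A_P:=T_P'T_P,
\]
and $r_P:=E_P(Y\mid Z,X)$, so that \eqref{eq:primal} reads $T_Pg=r_P$. These operators have norm at most one. For $\lambda\in(0,1]$, the population Tikhonov iterates are $g_{P,\lambda,0}:=0$ and
\[
g_{P,\lambda,i}:=\arg\min_{g}\ \|T_P(g-g_P)\|^2+\lambda\|g-g_{P,\lambda,i-1}\|^2,\qquad i\geq1,
\]
where $g$ ranges over the square integrable functions of $(W,X)$. The first order condition gives
\begin{equation}
g_P-g_{P,\lambda,i}=\{\lambda(\lambda+A_P)^{-1}\}^{i}g_P.
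\label{eq:iterates}
\end{equation}

Fix a constant $B\geq1$ and an integer $t\geq0$. Let $n\geq3$ and let $\delta$ satisfy $(\log n)/n\leq\delta^2\leq1$. We call a nonempty class of functions \emph{admissible} if it has at most $\exp(n\delta^2)$ members, all bounded by $B$ in absolute value. The analyst is given an admissible class $\mathcal G$ of functions of $(W,X)$ and an admissible class $\mathcal F$ of functions of $(Z,X)$. Distances to these classes are measured in $L^2(P)$. Our first condition is usually called realizability and closedness.

\begin{condition}\label{cond:closed}
$|Y|\leq B$, equation \eqref{eq:primal} has a solution, $\dist(g_P,\mathcal G)\leq\delta$, and $\dist(T_Pg,\mathcal F)\leq\delta$ for all $g\in\mathcal G$.
\end{condition}

The second is the source condition of order $\beta$.

\begin{condition}\label{cond:source}
$g_P=A_P^{\beta/2}w$ for some $w$ with $\|w\|\leq B$.
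\end{condition}

As in \citet{bennett2023}, we also ask that the class accommodate the regularized solutions. Let $\Lambda:=\{2^{-k}:k=0,1,\dots\}\cap(\delta/2,1]$.

\begin{condition}\label{cond:path}
$\dist(g_{P,\lambda,i},\mathcal G)\leq\delta$ for $1\leq i\leq t$ and $\lambda\in\Lambda$.
\end{condition}

We let $\mathcal M_\beta$ be the set of laws that satisfy Conditions \ref{cond:closed}--\ref{cond:path}. The grid $\Lambda$ is needed only to adapt to $\beta$. If $\beta$ is known, a single value of $\lambda$ suffices; see Proposition \ref{prop:fixed}.

Because the conditions tolerate errors of size $\delta$, they also cover infinite classes that have a $\delta$-net in supremum norm with at most $\exp(n\delta^2)$ points. In the other direction, the star hull of an admissible class has critical radius $O(\delta)$, so our lower bounds also constrain results that are stated in terms of critical radii.

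For the parameter \eqref{eq:phi} we assume the following.

\begin{condition}\label{cond:m}
$|m(O,g)|\leq B\sup|g|$ and $E_P\{m(O,g)^2\}\leq B^2\|g\|^2$ for all $g$.
\end{condition}

Then $E_P\{m(O,g)\}=\langle\alpha_P,g\rangle$ for some function $\alpha_P$ of $(W,X)$. The dual equation is $T_P'q=\alpha_P$, and $q_P$ denotes its solution of smallest norm. Conditions \ref{cond:closed}--\ref{cond:path} have dual versions, in which $(T_P,r_P,g_P)$ is replaced by $(T_P',\alpha_P,q_P)$ and $(\mathcal G,\mathcal F)$ by a second pair $(\mathcal Q,\mathcal H)$ of admissible classes. We let $\mathcal N_\beta$ be the set of laws for which Condition \ref{cond:m} holds, both equations satisfy Condition \ref{cond:closed}, and at least one of them satisfies Conditions \ref{cond:source} and \ref{cond:path}.

\begin{example}[Weighted average of a structural function]\label{ex:iv}
Let $W$ be a treatment and $Z$ an instrument, with no covariates, and let $m(O,g)=\omega(W)g(W)$ for a known $\omega$ bounded by $B$. Condition \ref{cond:m} holds and $\alpha_P=\omega$.
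\end{example}

\begin{example}[Proximal average treatment effect]
Let $W$ and $Z$ be proxies of a confounder, let $X=(D,L)$ with $D$ a binary treatment, and let $m(O,g)=g(W,1,L)-g(W,0,L)$. Condition \ref{cond:m} holds for a suitable $B$ when $P(D=1\mid W,L)$ is bounded away from zero and one. Here $g_P$ and $q_P$ correspond to the outcome and treatment bridge functions.
\end{example}

\section{Main results}\label{sec:main}

Throughout, $\kappa=\kappa(\beta)$ is defined by \eqref{eq:kappa}. Our first theorem says that no estimator improves on the exponent $\kappa$. This is so even if the solution is unique, both equations satisfy all of the conditions, and the law is known to belong to a finite list.

\begin{theorem}\label{theo:lower}
There is an absolute constant $B_0$ such that for all $B\geq B_0$, $\beta>0$ and $t\geq0$ there exist $c>0$ and $n_0$ with the following property. For every $n\geq n_0$ and every $\delta$ as above, there are admissible classes $\mathcal G,\mathcal F,\mathcal Q,\mathcal H$, a parameter as in Example \ref{ex:iv}, and a set $\mathcal P$ of at most $\exp(n\delta^2)$ laws on a finite sample space such that:
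\begin{enumerate}
\item For each $P\in\mathcal P$, the operator $T_P$ is injective and both equations satisfy Conditions \ref{cond:closed}--\ref{cond:path} with all distances equal to zero. In particular, $\mathcal P\subset\mathcal M_\beta\cap\mathcal N_\beta$.
\item For every estimator $\widehat g$, \ $\max_{P\in\mathcal P}P(\|\widehat g-g_P\|\geq c\delta^{\kappa})\geq1/3$.
\item For every estimator $\widehat\varphi$, \ $\max_{P\in\mathcal P}P\{|\widehat\varphi-\varphi(P)|\geq c(n^{-1/2}+\delta^{1+\kappa})\}\geq1/3$.
\end{enumerate}
\end{theorem}

The second theorem shows that the exponent is attained for all admissible classes.

\begin{theorem}\label{theo:upper}
There are an estimator $\widehat g\in\mathcal G$, which uses the first $\lceil n/2\rceil$ observations and does not depend on $\beta$, and a constant $C=C(B,t)$ with the following property. If $P$ satisfies Condition \ref{cond:closed} then, with probability at least $1-1/n$,
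\begin{enumerate}
\item $\|T_P(\widehat g-g_P)\|\leq C\delta$;
\item $\|\widehat g-g_P\|\leq C\delta^{\kappa(\beta)}$ for every $\beta\in(0,2t+1]$ such that $P\in\mathcal M_\beta$.
\end{enumerate}
Under Condition \ref{cond:m}, the same holds for an estimator $\widehat q\in\mathcal Q$ of $q_P$, with the dual versions of the conditions.
\end{theorem}

For $\beta\leq1$, the rate in part 2 is that of \citet{bennett2023}. The improvement is for $\beta>1$. It matters that one estimator satisfies both parts, because the bias of the debiased estimator of $\varphi(P)$ is bounded by the product of one error of each type \citep{chernozhukov,bennett2023}. Let $\widehat\varphi$ and $\widehat\sigma^2$ be the sample mean and variance of
\begin{equation}
m(O,\widehat g)+\widehat q(Z,X)\{Y-\widehat g(W,X)\}
\label{eq:score}
\end{equation}
over the last $n_2=\lfloor n/2\rfloor$ observations.

\begin{corollary}\label{coro:functional}
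For $0<\beta\leq2t+1$ and a constant $C=C(B,t)$,
\[
\sup_{P\in\mathcal N_\beta}E_P|\widehat\varphi-\varphi(P)|\leq C(n^{-1/2}+\delta^{1+\kappa}).
\]
\end{corollary}

By part 3 of Theorem \ref{theo:lower}, this rate is optimal. Hence the root-$n$ rate can be guaranteed for all admissible classes if and only if $\delta=O\{n^{-a(\beta)}\}$, where
\[
a(\beta):=\frac{1}{2+2\kappa(\beta)}=\max\left\{\frac{\beta+1}{4\beta+2},\ \frac{\beta+3}{4\beta+8}\right\}.
\]
Both equations satisfy the source condition in Theorem \ref{theo:lower}, so the rate depends only on the larger of their two orders. The same threshold governs confidence sets.

\begin{corollary}\label{coro:confidence}
Fix $B$, $t$, $\beta\in(0,2t+1]$ and $\alpha\in(0,1)$, and let $\delta$ and the classes vary with $n$.
\begin{enumerate}
\item Suppose that $\delta=o\{n^{-a(\beta)}\}$. Let $z$ be the standard normal quantile of order $1-\alpha/2$ and let $\sigma_0>0$ be any constant. Then $C_n=\widehat\varphi\pm z\max(\widehat\sigma,\sigma_0)n_2^{-1/2}$ satisfies
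\[
\liminf_n\inf_{P\in\mathcal N_\beta}P\{\varphi(P)\in C_n\}\geq1-\alpha.
\]
\item In the setting of Theorem \ref{theo:lower}, any set $C_n$ with coverage at least $1-\alpha$ at every law in $\mathcal P$ satisfies
\[
\max_{P\in\mathcal P}P\{\operatorname{diam}(C_n)\geq c\delta^{1+\kappa}\}\geq1-2\alpha-n^{-1/12}.
\]
\end{enumerate}
\end{corollary}

Since $a(\beta)>1/4$, the familiar requirement $\delta=o(n^{-1/4})$ does not suffice for root-$n$ inference under a source condition of any finite order.

\section{An estimator that attains the rate}\label{sec:estimator}

Let $\Pn$ and $\|\cdot\|_n$ be the empirical mean and norm over the first $\lceil n/2\rceil$ observations. We estimate the squared residual $\|T_P(g-g_P)\|^2$ by an adversarial loss of the kind used by \citet{dikkala},
\[
\widehat L(g):=\max_{f\in\mathcal F-\mathcal F}\Pn(2Yf-2gf-f^2).
\]
For the dual equation, $Yf$ is replaced by $m(O,f)$. Below, $K$ and $K'$ are sufficiently large constants that depend only on $B$ and $t$, and ties are broken by a fixed ordering. Given $\lambda\in(0,1]$, we proceed in two steps.
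\begin{enumerate}
\item \emph{Regularize.} Set $\widetilde g_0=0$ and, for $i=1,\dots,t$, let $\widetilde g_i$ minimize $\widehat L(g)+\lambda\|g-\widetilde g_{i-1}\|_n^2$ over $\mathcal G$.
\item \emph{Project.} Let $\widehat g_\lambda$ minimize $\|g-\widetilde g_t\|_n$ over
\[
\mathcal D:=\{g\in\mathcal G:\widehat L(g)\leq\min_{\mathcal G}\widehat L+K\delta^2\}.
\]
\end{enumerate}

The first step is the estimator of \citet{bennett2023}. Its stochastic error is $\delta/\lambda$ and, with enough iterations, its bias is $\lambda^{\beta/2}$. Balancing the two gives the exponent $\beta/(\beta+2)$. The second step is the classical residual method, centred at $\widetilde g_t$ instead of at zero. \citet{bennett2023} also use a set like $\mathcal D$, but as a constraint inside the regularized problem. The gain from projecting afterwards is that, for $\beta\geq1$, the bias of the first step satisfies a source condition of order one with the small radius $\lambda^{(\beta-1)/2}$. The projection reduces it to $\{\delta\lambda^{(\beta-1)/2}\}^{1/2}$. One can then afford a larger penalty, and the new balance is at $\lambda=\delta^{2/(\beta+3)}$.

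\begin{proposition}\label{prop:fixed}
Assume Condition \ref{cond:closed}. There is $C=C(B,t)$ such that, with probability at least $1-1/n$, the following hold for all $\lambda\in(0,1]$.
\begin{enumerate}
\item $\|T_P(\widehat g_\lambda-g_P)\|\leq C\delta$.
\item If Condition \ref{cond:source} holds with $0<\beta\leq2t+1$, if $\lambda\leq\delta^{1-\kappa(\beta)}$, and if $\dist(g_{P,\lambda,i},\mathcal G)\leq\delta$ for $1\leq i\leq t$, then $\|\widehat g_\lambda-g_P\|\leq C\delta/\lambda$.
\end{enumerate}
\end{proposition}

To dispense with knowledge of $\beta$ we use the method of \citet{lepski}. Let $\widehat\lambda$ be the largest $\lambda\in\Lambda$ such that
\begin{equation}
\|\widehat g_\lambda-\widehat g_\mu\|_n\leq K'\delta/\mu\quad\text{for all }\mu\in\Lambda\text{ with }\mu\leq\lambda.
\label{eq:lepski}
\end{equation}
The estimator in Theorem \ref{theo:upper} is $\widehat g:=\widehat g_{\widehat\lambda}$.

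\section{Dropping the condition on regularized solutions}\label{sec:saturation}

Condition \ref{cond:path} refers to a particular algorithm, and one might hope to remove it by using a different one. With $t=0$ the condition is vacuous. A source condition of order $\beta\geq1$ implies one of order one, so Theorem \ref{theo:upper} then gives the rate $\delta^{1/2}$. The next result shows that nothing more is possible.

\begin{proposition}\label{prop:saturation}
For every $\beta\geq1$ there exist $c>0$ and $n_0$ such that, for every $n\geq n_0$ and every $\delta$ as above, there are admissible classes $\mathcal G,\mathcal F$ for which every estimator satisfies
\[
\sup_P P(\|\widehat g-g_P\|\geq c\delta^{1/2})\geq1/3.
\]
The supremum is over the laws that satisfy Conditions \ref{cond:closed} and \ref{cond:source}.
\end{proposition}

In the classical theory, saturation is a property of a regularization method and is cured by iterating it. Under Conditions \ref{cond:closed} and \ref{cond:source} alone, every method saturates at $\beta=1$.

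\section{Discussion}

With a general function class, the cost of not knowing the conditional mean operator appears in the exponent as soon as $\beta>1$. The laws responsible for it have rare strata in which the instrument is weak. On these laws, supremum norms are much larger than $L^2$ norms. This explains why an assumption comparing the two norms allowed \citet{bennett2023} to approach the classical rate, and it shows that some additional assumption is needed for that purpose.

Our results have limits. Particular classes, such as H\"older or kernel balls, may admit faster rates than the least favourable class of the same complexity. The estimator uses $\delta$ and $B$, and we have not considered the cost of its optimization steps. Finally, we have determined the rate for $g_P$ when $t=0$ and when $t\geq(\beta-1)/2$. For the values of $t$ in between, Theorem \ref{theo:upper} gives the exponent $\kappa(2t+1)$, and we do not know whether it is sharp.

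\section{Appendix}

We drop the subscript $P$ from the operators when the law is clear. The two auxiliary lemmas that we use are in Section \ref{sec:aux}.

\subsection{Proof of Theorem \ref{theo:lower}}

The plan is as follows. In a stratum of probability $\pi$, the coordinates of $W$ and $Z$ form many pairs with correlation $\eta$. A perturbation of order $\eta$ that involves one unknown pair changes $g_P$ by a constant within the stratum. It moves $g_P$ by $\pi^{1/2}$ and $\varphi(P)$ by $\pi\eta$, and it cannot be detected if $\pi\eta^2$ is a small multiple of $\delta^2$. The source condition limits the size of $\pi$. If $g_P$ has a component with singular value of order $\eta$, we can take $\pi$ of order $\eta^{2\beta}$. For $\beta>1$ we arrange that $g_P$ involves only singular values of order $\eta^{1/2}$, which allows $\pi$ of the larger order $\eta^{\beta+1}$.

\subsubsection*{Constructing the laws}

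Let $\gamma=\min(2\beta,\beta+1)$, so that $\kappa=\gamma/(\gamma+2)$, and put
\[
\eta=\frac{\delta^{2/(\gamma+2)}}{20},\qquad \zeta=\frac{\eta}{1-2\eta},\qquad \pi=\frac{\eta^{\gamma}}{75\cdot64^{\beta}},\qquad M=\lfloor e^{n\delta^2/3}\rfloor,\qquad
\theta=\begin{cases}1,&\beta\leq1,\\ \eta,&\beta>1.\end{cases}
\]
Then $\pi^{1/2}$ and $\pi\eta$ equal $\delta^\kappa$ and $\delta^{1+\kappa}$ respectively, up to positive factors that depend only on $\beta$. Also $\pi\eta^2\leq\delta^2/400$ and $\pi\leq\pi/\theta\leq1/75$.

There are no covariates. Let $W=(U,W_0,\dots,W_M)$ and $Z=(V,Z_0,\dots,Z_M)$. The vector $W$ is of one of three types. It is \emph{active} if $U=0$ and every $W_l$ is a sign, that is, an element of $\{-1,1\}$. It is \emph{coarse} if $U$ is a sign and every $W_l$ is zero. It is \emph{null} if $W=0$. The types of $Z$ are defined in the same way. The table defines laws $P_0$ and $P_1,\dots,P_M$. It gives the probability of each pair of types and the conditional density of the signs with respect to the uniform law. Products are over $l\in\{1,\dots,M\}$.
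\begin{center}\small
\begin{tabular}{lllll}
\hline
$W$&$Z$&Probability&Under $P_0$&Under $P_j$\\
\hline
active&active&$\pi$&$\prod_l(1+\eta W_lZ_l)$&$\{1+\eta(W_jZ_j+W_jZ_0+W_0Z_j)\}\prod_{l\neq j}(1+\eta W_lZ_l)$\\
coarse&active&$\pi$&$1+UZ_0/2$&$1+U(Z_0/2-\zeta Z_j)$\\
active&coarse&$\pi$&$1+VW_0/2$&$1+V(W_0/2-\zeta W_j)$\\
coarse&null&$\pi/\theta-\pi$&$1$&$1$\\
null&coarse&$\pi/\theta-\pi$&$1$&$1$\\
\hline
\end{tabular}
\end{center}
With the remaining probability $p_0>0$, both vectors are null. Let $Y=Z_0+\xi$, where $\xi$ is an independent uniform sign, and let $m(O,g)=(1+W_0)g(W)$. Thus $r_P=Z_0$ and $\alpha_P=1+W_0$. One further law $P_*$ is defined like $P_0$, except that $E(\xi)=n^{-1/2}/2$. We set $\mathcal P=\{P_*,P_0,\dots,P_M\}$.

In each row of the table the signs of $W$ are marginally uniform, and so are those of $Z$. Hence the marginal law of $W$ is common to all of $\mathcal P$, the coordinates of $W$ are orthogonal, and
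\begin{equation}
\|U\|^2=\pi/\theta,\qquad\|W_l\|^2=2\pi.
\label{eq:norms}
\end{equation}
Each law of $(W,Z)$ is invariant under the exchange of $W$ and $Z$. Every statement below about $T$ therefore has a mirror image for $T'$.

\subsubsection*{Solving the two equations}

Given an active $Z$, the vector $W$ is active or coarse with probability $1/2$ each. Given a coarse $Z$, it is active with probability $\theta$. Under $P_j$, $j\geq1$, we obtain
\begin{equation}
TU=\tfrac14Z_0-\tfrac\zeta2Z_j,\qquad TW_0=\tfrac\theta2V+\tfrac\eta2Z_j,\qquad TW_j=-\theta\zeta V+\tfrac\eta2(Z_0+Z_j).
\label{eq:T}
\end{equation}
Since $\zeta(1-2\eta)=\eta$, the function
\[
g_j:=\frac{4}{1+2\eta}(U+W_j+2\zeta W_0)
\]
satisfies $Tg_j=Z_0$. Under $P_0$ we have $TU=Z_0/4$ and $T'Z_0=\theta U/2$. Thus $g_0:=4U$ satisfies $Tg_0=Z_0$ and is an eigenfunction of $A$ with eigenvalue $\theta/8$. For $0\leq j\leq M$ we have $|g_j|\leq5$, and $g_j$ vanishes when $W$ is null, so
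\begin{equation}
\|g_j\|^2\leq75\pi/\theta.
\label{eq:gnorm}
\end{equation}
Under $P_*$, a solution is $g_0+n^{-1/2}/2$. By symmetry, $1+g_j(Z)$ solves the dual equation under $P_j$, and $1+g_0(Z)$ solves it under $P_*$.

\subsubsection*{Verifying the source condition}

Fix $j\geq1$ and let $E_j=\spn(U,W_0,W_j)$. By \eqref{eq:T} and its mirror image, $E_j$ is invariant under $A$. The matrix of cross moments of $(U,W_0,W_j)$ and $(V,Z_0,Z_j)$ is $\pi\Gamma$, where
\[
\Gamma=\begin{pmatrix}0&1/2&-\zeta\\ 1/2&0&\eta\\ -\zeta&\eta&\eta\end{pmatrix},\qquad\det\Gamma=-\eta/4-\eta\zeta.
\]

Suppose first that $\beta\leq1$. The symmetric matrix $\Gamma$ has absolute row sums at most one. Its singular values are therefore at most one, and the smallest is at least $|\det\Gamma|\geq\eta/4$. By \eqref{eq:norms}, the matrix of $T$ on $E_j$ in orthonormal bases is $D\Gamma D$, with $D=\operatorname{diag}(1,2^{-1/2},2^{-1/2})$. Hence the eigenvalues of $A$ on $E_j$ are at least $\mu:=\eta^2/64$.

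Suppose next that $\beta>1$, so that $\theta=\eta$. Now \eqref{eq:T} gives
\[
T(U+W_j)=\frac{1+2\eta}{4}Z_0-\eta\zeta(V+Z_j),\qquad TW_0=\frac\eta2(V+Z_j).
\]
Together with their mirror images, these identities show that the plane $E_j'=\spn(U+W_j,W_0)$ is invariant under $A$. This plane contains $g_j$. After normalizing the orthogonal bases $(U+W_j,W_0)$ and $(Z_0,V+Z_j)$, the matrix of $T$ on $E_j'$ is
\[
\begin{pmatrix}s&0\\-\eta\zeta&s\end{pmatrix},\qquad s=\{\eta(1+2\eta)/8\}^{1/2}.
\]
Its singular values lie in $[s-\eta\zeta,s+\eta\zeta]$. As $\eta\leq1/20$, we have $s-\eta\zeta\geq\eta^{1/2}/4$. Hence the eigenvalues of $A$ on $E_j'$ are at least $\mu:=\eta/16$.

In both cases, and also for $j=0$, the function $g_j$ is a combination of eigenfunctions of $A$ with eigenvalues at least $\mu$. It is therefore the solution of smallest norm. By \eqref{eq:gnorm},
\[
\|A^{-\beta/2}g_j\|^2\leq\frac{75\pi}{\theta\mu^\beta}\leq\frac{75\cdot64^\beta\pi}{\eta^\gamma}=1.
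\]
Constants are eigenfunctions with eigenvalue one. It follows that all the primal and dual solutions displayed above have smallest norm and satisfy Condition \ref{cond:source} with $\|w\|\leq2$.

\subsubsection*{Choosing the function classes}

We first check that the Tikhonov iterates are bounded by an absolute constant. By \eqref{eq:iterates}, each has the form $\psi(A)g_P$ with $\psi(y)=1-\{\lambda/(\lambda+y)\}^i$. We have $0\leq\psi\leq1$. Writing $u=\lambda/(\lambda+y)$, we also have $0\leq y\psi'(y)=iu^i(1-u)\leq1$. The operator $\psi(A)$ only shrinks constants and, under $P_0$ and $P_*$, the function $g_0$. It therefore suffices to consider $\psi(A)g_j$ under $P_j$ for $j\geq1$.

By \eqref{eq:norms}, and because $U$ and $(W_0,W_j)$ have disjoint supports, every $h\in E_j$ satisfies $\sup|h|\leq\|h\|/\pi^{1/2}$. If $\beta\leq1$, this and \eqref{eq:gnorm} give $\sup|\psi(A)g_j|\leq75^{1/2}$. If $\beta>1$, each eigenvalue $y$ of $A$ on $E_j'$ satisfies
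\[
|\psi(y)-\psi(s^2)|\leq|\log(y/s^2)|\leq4\eta\zeta/s\leq13\eta^{3/2}.
\]
Hence $\sup|\psi(A)g_j-\psi(s^2)g_j|\leq13\eta^{3/2}(75/\eta)^{1/2}\leq6$. The dual iterates are handled by symmetry.

Let $\mathcal G$ consist of $g_P$ and $g_{P,\lambda,i}$ for $P\in\mathcal P$, $\lambda\in\Lambda$ and $1\leq i\leq t$. Let $\mathcal F=\{T_Pg:P\in\mathcal P,\ g\in\mathcal G\}$, and define $\mathcal Q$ and $\mathcal H$ in the same way for the dual equation. All these functions are bounded by an absolute constant $B_0\geq2$. Each class has at most $(M+2)^2(1+t|\Lambda|)$ members. Since $|\Lambda|\leq2+\log_2n$ and $e^{n\delta^2/3}\geq n^{1/3}$, this is at most $e^{n\delta^2}$ for large $n$. So the classes are admissible, and both equations satisfy Conditions \ref{cond:closed}--\ref{cond:path} with zero distances.

\subsubsection*{Bounding the total variation distance}

For $j\geq1$, let $R_j$ be the likelihood ratio of $P_j$ to $P_0$. In the first three rows of the table, $R_j-1$ equals
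\[
\frac{\eta(W_jZ_0+W_0Z_j)}{1+\eta W_jZ_j},\qquad-\frac{\zeta UZ_j}{1+UZ_0/2},\qquad-\frac{\zeta VW_j}{1+VW_0/2},
\]
respectively, and it vanishes elsewhere. Each expression is at most $3\eta$ in absolute value, so $E_{P_0}(R_j-1)^2\leq27\pi\eta^2\leq\delta^2/6$. Under $P_0$, condition on the types and on $(U,V,W_0,Z_0)$. The pairs $(W_l,Z_l)$, $l\geq1$, are then independent, and $R_j-1$ is a function of the $j$th pair with mean zero. Hence the variables $R_j-1$ are orthogonal. By Lemma \ref{lemma:mixture},
\begin{equation}
\Big\|\frac1M\sum_{j=1}^MP_j^n-P_0^n\Big\|_{TV}\leq\frac12\left(\frac{e^{n\delta^2/6}}{M}\right)^{1/2}<n^{-1/12}.
\label{eq:tv}
\end{equation}
The same lemma with a single alternative gives
\begin{equation}
\|P_*^n-P_0^n\|_{TV}\leq\tfrac12(e^{1/4}-1)^{1/2}<1/3.
\label{eq:tvstar}
\end{equation}

\subsubsection*{Making the operators injective}

For $J\subset\{0,\dots,M\}$, write $W_J=\prod_{l\in J}W_l$, and similarly $Z_J$. The functions of $W$ split into three orthogonal blocks: the functions of the type, the span of the coordinates, and the span of the $W_J$ with $|J|\geq2$. The operator $T$ maps each block into the corresponding block for $Z$.

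It is injective on the first block, because the matrix of joint probabilities of the types has determinant $-\pi^2p_0-\pi(\pi/\theta-\pi)^2\neq0$. Under $P_j$ it is injective on the second block, because $\det\Gamma\neq0$ and $TW_l=\eta Z_l/2$ for $l\notin\{0,j\}$. Under $P_0$ and $P_*$ it maps the coordinates of $W$ to nonzero multiples of distinct coordinates of $Z$.

For the third block, we add $\varepsilon\sum_{|J|\geq2}W_JZ_J$ to the densities in the first row of the table. This adds $\varepsilon/2$ times the identity to the matrix of $T$ on that block, which is then invertible for all but finitely many $\varepsilon$. The marginals and the first two blocks do not change, and so neither do the solutions, the iterates, the classes or the parameter. We take $\varepsilon>0$ so small that the densities remain positive and the strict bounds $n^{-1/12}$ and $1/3$ in \eqref{eq:tv} and \eqref{eq:tvstar} still hold. This proves part 1.

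\subsubsection*{Separating the targets}

By \eqref{eq:norms}, for $j\geq1$,
\begin{equation}
\|g_j-g_0\|\geq4\pi^{1/2},\qquad\varphi(P_0)=0,\qquad\varphi(P_j)=\frac{16\pi\zeta}{1+2\eta}\geq16\pi\eta,\qquad\varphi(P_*)=\frac{n^{-1/2}}{2}.
\label{eq:separation}
\end{equation}
Let $S$ be the event that $\|\widehat g-g_0\|\geq2\pi^{1/2}$. The norm is the same under all the laws. By \eqref{eq:tv}, $P_0^n(S)+M^{-1}\sum_jP_j^n(S^c)\geq2/3$ for large $n$, so one of these probabilities is at least $1/3$. On $S^c$ we have $\|\widehat g-g_j\|\geq2\pi^{1/2}$ for every $j\geq1$. This proves part 2.

The same argument shows that any $\widehat\varphi$ errs by at least $8\pi\eta$ with probability at least $1/3$ under some law in $\mathcal P$. Using \eqref{eq:tvstar} instead gives the same conclusion for an error of $n^{-1/2}/4$. The larger of the two bounds yields part 3. \qed

\subsection{Proof of Proposition \ref{prop:fixed} and Theorem \ref{theo:upper}}

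We work on the event of Lemma \ref{lemma:deviation}. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $B$ and $t$. Let $\rho(g)=T(g_P-g)$ and $L(g)=\|\rho(g)\|^2$. Choose $g^\circ\in\mathcal G$ with $\|g^\circ-g_P\|\leq\delta$.

\subsubsection*{Controlling the adversarial loss}

Let $\ell(g,f)=2Yf-2gf-f^2$, whose mean is $L(g)-\|f-\rho(g)\|^2$. Fix $g\in\mathcal G$ and let $\widehat f_g$ attain the maximum in $\widehat L(g)$. By Condition \ref{cond:closed}, applied to $g^\circ$ and $g$, some $f\in\mathcal F-\mathcal F$ satisfies $\|f-\rho(g)\|\leq3\delta$. Since $\Pn\ell(g,\widehat f_g)\geq\Pn\ell(g,f)$, inequality \eqref{eq:dev1} gives
\[
\|\widehat f_g-\rho(g)\|^2\lesssim\delta\{\|\widehat f_g-\rho(g)\|+\delta\}.
\]
Thus $\|\widehat f_g-\rho(g)\|\lesssim\delta$, and the population mean of $\ell(g,\widehat f_g)$ is $L(g)+O(\delta^2)$. We apply \eqref{eq:dev1} twice more, comparing $(g,\widehat f_g)$ first with $(g,0)$ and then with $(g',\widehat f_{g'})$. As $\|\rho(g)-\rho(g')\|\leq\|g-g'\|$, we get, for all $g,g'\in\mathcal G$,
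\begin{align}
|\widehat L(g)-L(g)|&\lesssim\delta\{L(g)^{1/2}+\delta\},\label{eq:loss1}\\
|\widehat L(g)-\widehat L(g')-L(g)+L(g')|&\lesssim\delta(\|g-g'\|+\delta).\label{eq:loss2}
\end{align}
By \eqref{eq:loss1}, $\widehat L(g^\circ)\lesssim\delta^2$. Since $\widehat L\geq0$, we can fix $K$ so that $g^\circ\in\mathcal D$. Every $g\in\mathcal D$ then has $\widehat L(g)\lesssim\delta^2$, and \eqref{eq:loss1} yields
\begin{equation}
\|T(g-g_P)\|\lesssim\delta\quad\text{for all }g\in\mathcal D.
\label{eq:weak}
\end{equation}
This proves part 1 of the proposition and of the theorem.

\subsubsection*{Bounding the error of the first step}

Assume the hypotheses of part 2 of the proposition. Write $g_i=g_{P,\lambda,i}$ and $\Delta_i=\widetilde g_i-g_i$. For $1\leq i\leq t$, choose $g_i^\circ\in\mathcal G$ within $\delta$ of $g_i$, and let $J(g)=L(g)+\lambda\|g-\widetilde g_{i-1}\|^2$. The first order condition that defines $g_i$ gives
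\begin{equation}
J(g)-J(g_i)=\|T(g-g_i)\|^2+\lambda\|g-g_i\|^2-2\lambda\langle g-g_i,\Delta_{i-1}\rangle.
\label{eq:J}
\end{equation}
The definition of $\widetilde g_i$, together with \eqref{eq:loss2} and \eqref{eq:dev2}, gives $J(\widetilde g_i)-J(g_i^\circ)\lesssim\delta(\|\Delta_i\|+\delta)$. Evaluating \eqref{eq:J} at $\widetilde g_i$ and at $g_i^\circ$, we conclude that
\[
\lambda\|\Delta_i\|^2\lesssim(\lambda\|\Delta_{i-1}\|+\delta)(\|\Delta_i\|+\delta).
\]
Hence $\|\Delta_i\|\lesssim\|\Delta_{i-1}\|+\delta/\lambda$. Since $\Delta_0=0$, induction gives
\begin{equation}
\|\Delta_t\|\lesssim\delta/\lambda.
\label{eq:first}
\end{equation}

\subsubsection*{Analysing the projection}

Let $v=\widehat g_\lambda-g^\circ$ and $e=g_P-g_t$. We must show that $\|v\|\lesssim\delta/\lambda$, so we may assume that $\|v\|\geq\delta/\lambda$. By \eqref{eq:weak}, $\|A^{1/2}v\|=\|Tv\|\lesssim\delta$.

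Since $g^\circ\in\mathcal D$, we have $\|\widehat g_\lambda-\widetilde g_t\|_n\leq\|g^\circ-\widetilde g_t\|_n$. Then \eqref{eq:dev2} gives
\[
\|v\|^2-2\langle v,\widetilde g_t-g^\circ\rangle\lesssim\delta(\|v\|+\delta).
\]
Now $\widetilde g_t-g^\circ=\Delta_t-e+(g_P-g^\circ)$. By \eqref{eq:first},
\begin{equation}
\|v\|^2\lesssim\|v\|\delta/\lambda+|\langle v,e\rangle|.
\label{eq:basic}
\end{equation}
By \eqref{eq:iterates} and Condition \ref{cond:source}, $e=\{\lambda(\lambda+A)^{-1}\}^tA^{\beta/2}w$.

If $\beta>1$, then $0<(\beta-1)/2\leq t$, and the hypothesis on $\lambda$ reads $\lambda^{(\beta+3)/2}\leq\delta$. Therefore
\[
|\langle v,e\rangle|\leq B\|A^{1/2}v\|\sup_{y\geq0}y^{(\beta-1)/2}\Big(\frac{\lambda}{\lambda+y}\Big)^t\lesssim\delta\lambda^{(\beta-1)/2}\leq(\delta/\lambda)^2\leq\|v\|\delta/\lambda.
\]
If $\beta\leq1$, the hypothesis reads $\lambda^{\beta+1}\leq\delta$. H\"older's inequality for the spectral measure of $v$ gives
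\[
|\langle v,e\rangle|\leq B\|A^{\beta/2}v\|\leq B\|Tv\|^\beta\|v\|^{1-\beta}\lesssim(\delta/\lambda)^{1+\beta}\|v\|^{1-\beta}\leq\|v\|\delta/\lambda.
\]
In both cases \eqref{eq:basic} gives $\|v\|\lesssim\delta/\lambda$, with a constant that does not depend on $\beta$. This proves the proposition.

\subsubsection*{Choosing the penalty}

Let $P\in\mathcal M_\beta$ with $\beta\leq2t+1$. Let $\lambda^*$ be the element of $\Lambda$ in $(\delta^{1-\kappa}/2,\delta^{1-\kappa}]$. Taking $h=g'$ in \eqref{eq:dev2} shows that $|\,\|g-g'\|_n-\|g-g'\|\,|\lesssim\delta$ for $g,g'\in\mathcal G$. By the proposition, $\|\widehat g_\mu-g_P\|\lesssim\delta/\mu$ for all $\mu\in\Lambda$ with $\mu\leq\lambda^*$. So $\lambda^*$ satisfies \eqref{eq:lepski} if $K'$ is large enough, and $\widehat\lambda\geq\lambda^*$. Applying \eqref{eq:lepski} to $\widehat\lambda$ with $\mu=\lambda^*$, we get
\[
\|\widehat g-g_P\|\leq\|\widehat g_{\widehat\lambda}-\widehat g_{\lambda^*}\|+\|\widehat g_{\lambda^*}-g_P\|\lesssim\delta/\lambda^*\leq2\delta^\kappa.
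\]
The outcome entered the proof only through Lemma \ref{lemma:deviation} and the identity $E_P(Yf)=\langle Tg_P,f\rangle$. Since $E_P\{m(O,f)\}=\langle T'q_P,f\rangle$, the proof applies to the dual equation as well. \qed

\subsection{Proof of Corollaries \ref{coro:functional} and \ref{coro:confidence}}

Condition on the first half of the sample. The variable \eqref{eq:score} is bounded by $3B^2$, and its mean minus $\varphi(P)$ is
\[
\langle\alpha_P,\widehat g-g_P\rangle-\langle\widehat q,T(\widehat g-g_P)\rangle=-\langle\widehat q-q_P,T(\widehat g-g_P)\rangle.
\]
In absolute value, this is at most
\[
\min\{\|\widehat q-q_P\|\,\|T(\widehat g-g_P)\|,\ \|\widehat g-g_P\|\,\|T'(\widehat q-q_P)\|\}.
\]
By Theorem \ref{theo:upper}, for $P\in\mathcal N_\beta$ the minimum is $O(\delta^{1+\kappa})$ outside an event of probability at most $2/n$. On that event the error is bounded, because $|\varphi(P)|\leq B\|g_P\|\leq B(B+1)$. The conditional standard deviation of $\widehat\varphi$ is $O(n^{-1/2})$. Corollary \ref{coro:functional} follows.

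For part 1 of Corollary \ref{coro:confidence}, let $\sigma^2$ be the conditional variance of \eqref{eq:score}. Uniformly over $\mathcal N_\beta$, the conditional bias is $o_P(n^{-1/2})$ and $\widehat\sigma-\sigma=o_P(1)$. Fix $\epsilon>0$. When $\sigma\geq\epsilon\sigma_0$, the Berry--Esseen theorem bounds the conditional probability of non-coverage by $\alpha+o(1)$. When $\sigma<\epsilon\sigma_0$, Chebyshev's inequality bounds it by $\epsilon^2/z^2+o(1)$. It suffices to take $\epsilon^2\leq\alpha z^2$.

For part 2, note that $\varphi(P_j)$ in \eqref{eq:separation} is the same for all $j\geq1$. By \eqref{eq:tv}, under $P_0$ the set $C_n$ contains this value with probability at least $1-\alpha-n^{-1/12}$. It contains $\varphi(P_0)=0$ with probability at least $1-\alpha$. When it contains both, its diameter is at least $16\pi\eta$. \qed

\subsection{Proof of Proposition \ref{prop:saturation}}

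Here the source condition will hold because of one coordinate of $W$ that is hidden among so many others that it cannot be found. Let $M=\lfloor e^{n\delta^2/3}\rfloor$, $H=n2^n$, $\tau=1/8$, $\eta=(\delta/3)^{1/2}$ and $b=(\tau^2/3)^{\beta/2}/2$. Let $Y$ and all coordinates of $W=(W_0,\dots,W_M,U_1,\dots,U_H)$ and $Z=(Z_0,\dots,Z_M)$ be signs. For $1\leq j\leq M$, put $\Pi_j=\prod_{1\leq l\leq M,\,l\neq j}(1+\tau\eta W_lZ_l)$. With respect to the uniform law, define $P_0$, $P_j$ and $P_{j,h}$, for $1\leq h\leq H$, by the densities
\begin{align*}
d_0&=(1+\tau W_0Z_0+\tau bYZ_0)\prod_{l=1}^M(1+\tau\eta W_lZ_l),\\
d_j&=d_0+\tau b\eta^2YZ_j\Pi_j,\qquad d_{j,h}=d_j+\tau U_h(Z_j-Z_0)\Pi_j.
\end{align*}
These are positive, since $d_0\geq21\Pi_j/32$. Under each of them, $W$ and $Z$ are marginally uniform. Under $P_0$ and every $P_{j,h}$ we have $TW_0=\tau Z_0$ and $TW_l=\tau\eta Z_l$ for $l\geq1$. Let $\mathcal G$ consist of $g_0=bW_0$ and $g_l=b(W_0+\eta W_l)$, $1\leq l\leq M$. Its image $\mathcal F=T\mathcal G$ is the same for all these laws, and both classes are admissible for large $n$.

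Under $P_0$, the function $g_0$ solves \eqref{eq:primal} and is an eigenfunction of $A$ with eigenvalue $\tau^2$. Under $P_{j,h}$ we have $r_P=\tau b(Z_0+\eta^2Z_j)=Tg_j$, and
\[
TU_h=\tau(Z_j-Z_0),\qquad T'Z_0=\tau(W_0-U_h),\qquad T'Z_j=\tau(\eta W_j+U_h).
\]
So $\spn(Z_0,Z_j)$ is invariant under $TT'$, with matrix $\tau^2\left(\begin{smallmatrix}2&-1\\-1&1+\eta^2\end{smallmatrix}\right)$. Its eigenvalues exceed $\tau^2/3$. Since $g_j=(b/\tau)T'(Z_0+Z_j)$, the function $g_j$ is a combination of eigenfunctions of $A$ with these eigenvalues. It is thus the solution of smallest norm, and $\|A^{-\beta/2}g_j\|\leq2b(3/\tau^2)^{\beta/2}=1$. Hence $P_0$ and all $P_{j,h}$ satisfy Conditions \ref{cond:closed} and \ref{cond:source}.

Under $P_j$, the $U_h$ are independent uniform signs, independent of the other variables. The variables $d_{j,h}/d_j-1$, $1\leq h\leq H$, are therefore orthogonal, and they are bounded by one. By Lemma \ref{lemma:mixture}, $\|H^{-1}\sum_hP_{j,h}^n-P_j^n\|_{TV}\leq n^{-1/2}$. Under $P_0$, given $(Y,W_0,Z_0)$, the variables $d_j/d_0-1$ are independent with mean zero, and they are bounded by $\eta^2=\delta/3$. As in \eqref{eq:tv}, $\|M^{-1}\sum_jP_j^n-P_0^n\|_{TV}\leq n^{-1/12}$.

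Thus the average of the $P_{j,h}^n$ is within $n^{-1/2}+n^{-1/12}$ of $P_0^n$, whereas $\|g_j-g_0\|=b(\delta/3)^{1/2}$. The argument that follows \eqref{eq:separation} completes the proof. \qed

\subsection{Auxiliary results}\label{sec:aux}

The first lemma is the usual second moment bound for mixtures; see \citet{ingster}.

\begin{lemma}\label{lemma:mixture}
Let $Q_1,\dots,Q_M$ have likelihood ratios $R_1,\dots,R_M$ with respect to $Q_0$. Suppose that the variables $R_j-1$ are orthogonal in $L^2(Q_0)$ and have second moments at most $\chi$. Then
\[
\Big\|\frac1M\sum_{j=1}^MQ_j^n-Q_0^n\Big\|_{TV}\leq\frac12\left\{\frac{(1+\chi)^n-1}{M}\right\}^{1/2}.
\]
\end{lemma}
\begin{proof}
Under $Q_0^n$, the likelihood ratio $\bar R$ of the mixture has variance
\[
M^{-2}\sum_{j,k}\{(E_{Q_0}R_jR_k)^n-1\}.
\]
The terms with $j\neq k$ vanish, and the others are at most $(1+\chi)^n-1$. The total variation distance is $E|\bar R-1|/2$, so the Cauchy--Schwarz inequality gives the bound.
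\end{proof}

\begin{lemma}\label{lemma:deviation}
Let $\mathcal G$ and $\mathcal F$ be admissible, $|Y|\leq B$, and $\ell(g,f)=2Yf-2gf-f^2$. There is $C=C(B)$ such that, with probability at least $1-1/n$, for all $g,g',h\in\mathcal G\cup\{0\}$ and $f,f'\in\mathcal F-\mathcal F$,
\begin{align}
|(\Pn-P)\{\ell(g,f)-\ell(g',f')\}|&\leq C\delta(\|g-g'\|+\|f-f'\|+\delta),\label{eq:dev1}\\
|(\Pn-P)\{(g-h)^2-(g'-h)^2\}|&\leq C\delta(\|g-g'\|+\delta).\label{eq:dev2}
\end{align}
Under Condition \ref{cond:m}, the same holds for $(\mathcal Q,\mathcal H)$ with $Yf$ replaced by $m(O,f)$.
\end{lemma}
\begin{proof}
The functions in braces are bounded by a constant that depends only on $B$. Up to such a constant, their $L^2(P)$ norms are at most $\|g-g'\|+\|f-f'\|$ and $\|g-g'\|$, respectively. In the dual case this follows from Condition \ref{cond:m} and the linearity of $m$. Since $n\delta^2\geq\log n\geq1$, there are at most $e^{10n\delta^2}$ such functions. By Bernstein's inequality for $\lceil n/2\rceil$ observations, each inequality fails with probability at most $e^{-11n\delta^2}$ if $C$ is large enough. A union bound gives a total failure probability of at most $e^{-n\delta^2}\leq1/n$.
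\end{proof}

\begin{thebibliography}{99}

\bibitem[Balakrishnan et al.(2023)]{balakrishnan}
Balakrishnan, S., Kennedy, E. H., and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv preprint.

\bibitem[Bennett et al.(2022)]{bennett2022}
Bennett, A., Kallus, N., Mao, X., Newey, W., Syrgkanis, V., and Uehara, M. (2022). Inference on strongly identified functionals of weakly identified functions. arXiv:2208.08291.

\bibitem[Bennett et al.(2023)]{bennett2023}
Bennett, A., Kallus, N., Mao, X., Newey, W., Syrgkanis, V., and Uehara, M. (2023). Source condition double robust inference on functionals of inverse problems. arXiv:2307.13793.

\bibitem[Chen and Reiss(2011)]{chenreiss}
Chen, X. and Reiss, M. (2011). On rate optimality for ill-posed inverse problems in econometrics. \emph{Econometric Theory}, 27:497--521.

\bibitem[Chernozhukov et al.(2023)]{chernozhukov}
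Chernozhukov, V., Newey, W. K., and Singh, R. (2023). A simple and general debiased machine learning theorem with finite-sample guarantees. \emph{Biometrika}, 110:257--264.

\bibitem[Cui et al.(2024)]{cui}
Cui, Y., Pu, H., Shi, X., Miao, W., and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. \emph{Journal of the American Statistical Association}, 119:1348--1359.

\bibitem[Dikkala et al.(2020)]{dikkala}
Dikkala, N., Lewis, G., Mackey, L., and Syrgkanis, V. (2020). Minimax estimation of conditional moment models. \emph{Advances in Neural Information Processing Systems}, 33.

\bibitem[Engl et al.(1996)]{engl}
Engl, H. W., Hanke, M., and Neubauer, A. (1996). \emph{Regularization of Inverse Problems}. Kluwer.

\bibitem[Ghassami et al.(2025)]{ghassami}
Ghassami, A., Robins, J. M., and Rotnitzky, A. (2025). Debiased ill-posed regression. arXiv:2505.20787.

\bibitem[Graham and Rotnitzky(2026)]{graham}
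Graham, E. and Rotnitzky, A. (2026). On local inference for functionals of ill-posed inverse problems. arXiv:2610.19350.

\bibitem[Gu et al.(2026)]{gu}
Gu, Y., Yin, Q., Cai, T., and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

\bibitem[Hall and Horowitz(2005)]{hall}
Hall, P. and Horowitz, J. L. (2005). Nonparametric methods for inference in the presence of instrumental variables. \emph{Annals of Statistics}, 33:2904--2929.

\bibitem[Ingster and Suslina(2003)]{ingster}
Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

\bibitem[Jin and Syrgkanis(2025)]{jin}
Jin, J. and Syrgkanis, V. (2025). Sharp structure-agnostic lower bounds for general linear functional estimation. arXiv:2512.17341.

\bibitem[Lepskii(1991)]{lepski}
Lepskii, O. V. (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory of Probability and Its Applications}, 35:454--466.

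\bibitem[Li et al.(2024)]{li}
Li, Z., Lan, H., Syrgkanis, V., Wang, M., and Uehara, M. (2024). Regularized DeepIV with model selection. arXiv preprint.

\bibitem[Meunier et al.(2024)]{meunier}
Meunier, D., Li, Z., Christensen, T., and Gretton, A. (2024). Nonparametric instrumental regression via kernel methods is minimax optimal. arXiv:2411.19653.

\bibitem[Miao et al.(2018)]{miao}
Miao, W., Geng, Z., and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika}, 105:987--993.

\bibitem[Newey and Powell(2003)]{neweypowell}
Newey, W. K. and Powell, J. L. (2003). Instrumental variable estimation of nonparametric models. \emph{Econometrica}, 71:1565--1578.

\bibitem[Smucler et al.(2025)]{smucler}
Smucler, E., Robins, J. M., and Rotnitzky, A. (2025). On the asymptotic validity of confidence sets for linear functionals of solutions to integral equations. arXiv preprint.

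\bibitem[Tan and Syrgkanis(2026)]{tan}
Tan, J. and Syrgkanis, V. (2026). Adaptive estimation and inference in conditional moment models via the discrepancy principle. arXiv:2603.01337.

\end{thebibliography}
\end{document}
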